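# Genus One Curves of Degree Six and $E_8$-Bundles on an Orbifold Line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the moduli stack of genus one curves with a divisor class of degree six with an open substack of a stack of $E_8$-bundles on the orbifold line of signature $(2,3,6)$. As a consequence, for every $d\ge7$, all twelve components of the $6$-Selmer space of elliptic surfaces of height $d$ are unirational. The analogous statement for $n$-Selmer spaces with $n\le5$ comes from the classical equations of genus one curves of degree $n$, which have no known counterpart with free coefficients in degree six.

## 1. Introduction

This paper relates principal $E_8$-bundles to the moduli space $\mathrm{Sel}_{n,d}$ of complex elliptic surfaces
$$y^2=x^3+A(t)x+B(t),\qquad \deg A=4d,\quad\deg B=6d, \tag{1.1}$$
endowed with an element of their $n$-Selmer group. A point of this space describes a genus one fibration over $\mathbb P^1$ with Jacobian (1.1) and a divisor class of degree $n$ on the fibres. The question we address is whether the general such fibration can be written in terms of free parameters, that is, whether the components of $\mathrm{Sel}_{n,d}$ are unirational.

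For $n=2,3,4,5$, a genus one curve of degree $n$ is given, respectively, by a binary quartic, a ternary cubic, a pair of quaternary quadrics, or a $5\times5$ alternating matrix of linear forms (see [BH], and [Gr] for the link with graded Lie algebras). Letting the coefficients be polynomials in $t$, one parametrizes $\mathrm{Sel}_{n,d}$. The same descriptions underlie the counts of Selmer elements by de Jong [dJ], Bhargava–Shankar [BSh] and Hồ–Lê Hùng–Ngô [HLN].

No such description is known for $n\ge6$. Fisher [Fi] represented curves of degree six by pairs of cubic forms, but the coefficients of these forms are not free. For arbitrary $n$, the monodromy computation of de Jong–Friedman [dJF] determines the components of $\mathrm{Sel}_{n,d}$. Landesman [La], who points out the difficulty of extending the classical descriptions beyond $n=5$, used it to compute Selmer averages over $\mathbb F_q(t)$ as $q\to\infty$. These results leave the birational type of the components open. As far as we know, there was no $n\ge6$ for which the components of classes of order $n$ were known to be unirational for arbitrarily large $d$.

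We prove the following.

**Main Theorem.** *For every $d\ge7$, all twelve irreducible components of $\mathrm{Sel}_{6,d}$ are unirational.*

For $2\le d\le6$ there are thirty components, in all, made up of classes of order six. Our method proves that nineteen of them are unirational, and does not reach the other eleven.

The proof replaces the missing space of equations by a moduli stack of bundles. Let $\mathcal X$ be the projective line with three orbifold points of orders $2,3,6$. We show that a genus one curve of degree six is the same thing as a sufficiently general $E_8$-bundle on $\mathcal X$ with prescribed behaviour at the orbifold points (Theorem 1). A genus one fibration then becomes an $E_8$-bundle on $\mathbb P^1\times\mathcal X$, which can be studied through the other projection. The bundles we need are trivial on $\mathbb P^1\times\{x\}$ for all but finitely many $x$. They are determined by local data at these points, and the local data are free parameters.

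Several ingredients come from elsewhere. Flat bundles on elliptic curves are used as in [FMW]. The subgroup $(\mathbb Z/6)^3\subset E_8$ of Section 3 is the commuting triple of order six of [BFM, KS], and the local chart of Section 5 is one of Vinberg's representations [Vi]. The description of a bundle on a ruled surface by its jumping lines comes from the theory of instantons; see [Hu] and, for general groups, [BFG].

### Plan of the paper

Section 2 recalls the Selmer spaces and their components. Section 3 introduces a stack $\mathfrak B$ of $E_8$-bundles and an explicit family of flat bundles in it. In Section 4 this family is identified with the moduli of genus one curves of degree six, and in Section 5 the identification is extended to nodal fibres. Section 6 studies bundles on $\mathbb P^1\times\mathcal X$ and proves the Main Theorem. Section 7 gives a geometrical interpretation and examples.

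We work over $\mathbb C$ throughout.

## 2. Selmer spaces of elliptic surfaces

Let $\mathcal W_d$ be the variety of pairs $(A,B)$ of binary forms of degrees $4d$ and $6d$ such that $4A^3+27B^2$ has $12d$ distinct zeros. It has dimension $10d+2$. The singular fibres of the corresponding elliptic surface $E\to\mathbb P^1$ are $12d$ nodal curves, of Kodaira type $I_1$. Write $U\subset\mathbb P^1$ for the complement of the discriminant.

**Definition 2.1.** The $n$-Selmer group of $E$ is the group of classes in $H^1(U,E[n])$ that are trivial on a small punctured disc around each point of $\mathbb P^1\setminus U$.

These groups are free $\mathbb Z/n$-modules of rank $12d-4$, and they are the fibres of a finite étale cover $\mathrm{Sel}_{n,d}\to\mathcal W_d$. The action $(A,B)\mapsto(u^4A,u^6B)$ of $\mathbb G_m$ lifts to this cover.

**Proposition 2.1** ([dJF]; [La, §1.2 and §4]). *For $d\ge2$, the space $\mathrm{Sel}_{n,d}$ has $\sum_{m\mid n}m$ irreducible components.*

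A $6$-Selmer class is a pair formed by a $2$-Selmer class and a $3$-Selmer class. Hence $12-3-4+1=6$ of the twelve components of $\mathrm{Sel}_{6,d}$ consist of classes of order exactly six. We call them *primitive*.

**Definition 2.2.** We denote by $\mathcal G$ the stack of pairs $(E,P)$, where $E$ is an elliptic curve and $P$ is an $E[6]$-torsor.

Equivalently, $\mathcal G$ classifies smooth genus one curves with a point of $\mathrm{Pic}^6$. Put $\mathrm{ASL}_2(\mathbb Z/6)=(\mathbb Z/6)^2\rtimes\mathrm{SL}_2(\mathbb Z/6)$. In terms of the modular curve of level six,
$$\mathcal G=[\,Y(6)/\mathrm{ASL}_2(\mathbb Z/6)\,], \tag{2.1}$$
where the translations act trivially. The coarse space of $\mathcal G$ is the affine $j$-line.

## 3. Bundles on the orbifold line

Let $\zeta=e^{2\pi i/6}$, $\Lambda=\mathbb Z[\zeta]$, $C=\mathbb C/\Lambda$ and $\Gamma=\Lambda\rtimes\mu_6$. Put
$$\mathcal X=[C/\mu_6]=[\mathbb C/\Gamma].$$
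Its coarse space is a projective line, with orbifold points $x_2,x_3,x_6$ of orders $2,3,6$.

Let $G$ be the simple group of type $E_8$, with Lie algebra $\mathfrak g$. A $G$-bundle on $\mathcal X$ is a $\mu_6$-equivariant $G$-bundle on $C$. Near $x_n$ it is a trivial bundle on a disc with coordinate $\xi$, on which the rotation $\xi\mapsto e^{2\pi i/n}\xi$ acts through an element $g_n\in G$ with $g_n^n=1$. The conjugacy classes of the $g_n$ are the *local types* of the bundle. The centralizers $L_n=Z_G(g_n)$ are connected, since $G$ is simply connected.

**Proposition 3.1.** *The stack of $G$-bundles on $\mathcal X$ with given local types is smooth and connected, of dimension*
$$-248+\tfrac12\sum_{n=2,3,6}(248-\dim L_n). \tag{3.1}$$
*If the three groups $L_n$ are semisimple, its Picard group is $\mathbb Z$.*

Indeed, this is the stack of torsors under a parahoric group scheme on the line whose fibre at $x_n$ has reductive quotient $L_n$ ([BSe, Theorem 5.3.1]; see also [PR]). Smoothness, connectedness and the Picard group are then given by [He, Proposition 1, Theorems 2 and 3]. Formula (3.1) is Riemann–Roch for the adjoint bundle.

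### 3.1. A commuting triple

By the Borel–de Siebenthal classification, $G$ has exactly one conjugacy class of elements of order six with semisimple centralizer. For an element $z$ of this class,
$$H=Z_G(z)=(\mathrm{SL}_6\times\mathrm{SL}_3\times\mathrm{SL}_2)/\{(a,a^2,a^3):a\in\mu_6\}.$$
The centre of $H$ is $\langle z\rangle$, which is also the centre of the subgroup $\mathrm{SL}_6$.

Let $T$ be the diagonal torus of $H$. Denote the weights of the standard representations of the three factors by $e_i,e'_i,e''_i$, with indices modulo $6,3,2$. The roots of $G$ are those of $H$ together with
$$\pm(e_i+e'_k+e''_l),\qquad \pm(e_i+e_j-e'_k),\qquad e_i+e_j+e_k+e''_l, \tag{3.2}$$
where the unprimed weights in each sum are distinct.

Let $c,c',c''$ be the cyclic permutation matrices of sizes $6,3,2$, multiplied by scalars so as to have determinant one. Put $g=(c,c',c'')\in H$. Then $g^6=(-1,1,-1)=1$, so $g$ has order six. It acts on $T$ by an element $w$ of the Weyl group, which we take to raise all indices by one: $e_i(gag^{-1})=e_{i+1}(a)$, and likewise for $e'_i,e''_i$.

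The characteristic polynomial of $w$ is
$$(X^2-X+1)(X^2+X+1)^2(X+1)^2. \tag{3.3}$$
Therefore the fixed subgroup $T^w$ has order $36$, and $1-w$ is surjective on $T$.

**Lemma 3.1.** *We have $T^w\cong(\mathbb Z/6)^2$, and $g$ is conjugate to $z$. Moreover, there is a homomorphism from the normalizer of $T^w$ in $Z_G(g)$ to $\mathrm{ASL}_2(\mathbb Z/6)$ which has kernel $\langle g\rangle$ and maps $T^w$ isomorphically onto the translations.*

*Proof.* Let $y\in T$ have components $\mathrm{diag}(\zeta^i)$, $\mathrm{diag}(\zeta^{2i})$, $\mathrm{diag}(\zeta^{3i})$, rescaled to have determinant one. Its commutator with $g$ is $(\zeta,\zeta^2,\zeta^3)=1$. It has order six both in $H$ and in $H/\langle z\rangle$. Hence $T^w=\langle y,z\rangle\cong(\mathbb Z/6)^2$.

An element of $H$ commuting with $y$ lies in $T\cdot(c^a,c'^{\,a'},c''^{\,a''})$ for some integers $a,a',a''$. Its commutator with $y$ is $(\zeta^a,\zeta^{2a'},\zeta^{3a''})$, so $a'\equiv a \pmod 3$ and $a''\equiv a\pmod 2$. Thus $Z_G(T^w)=T\langle g\rangle$, and the centralizer of $T^w$ in $Z_G(g)$ is the finite group $T^w\times\langle g\rangle$. In particular $Z_G(g)$ has finite centre. So $g$ is conjugate to $z$, and
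$$Z_G(g)/\langle g\rangle\cong\mathrm{PGL}_6\times\mathrm{PGL}_3\times\mathrm{PGL}_2 .$$

For $p=2,3$, the images of $y,z$ in the factor $\mathrm{PGL}_p$ commute and have finite centralizer. Their lifts to $\mathrm{GL}_p$ therefore commute up to a primitive $p$-th root of unity. So the images generate the standard Heisenberg subgroup $(\mathbb Z/p)^2$, whose normalizer in $\mathrm{PGL}_p$ is $\mathrm{ASL}_2(\mathbb Z/p)$: the octahedral group for $p=2$, the Hessian group for $p=3$.

This defines the homomorphism, and shows that it is an isomorphism from $T^w$ to the translations. An element of its kernel centralizes $T^w$, so it lies in $T^w\times\langle g\rangle$, and hence in $\langle g\rangle$. ∎

### 3.2. A family of flat bundles

Write $\widehat C=\mathrm{Hom}(\Lambda,U(1))=\mathrm{Pic}^0(C)$ additively. It is a $\Lambda$-module by $(\zeta\chi)(\lambda)=\chi(\zeta\lambda)$. Fix nonzero $\varepsilon,\delta\in\widehat C$ with $2\varepsilon=0$ and $(1+\zeta)\delta=0$. The submodule
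$$\Sigma=\Lambda\varepsilon\oplus\Lambda\delta=\{\chi:2(1+\zeta)\chi=0\}$$
has twelve elements and is generated by $\chi_1=-\varepsilon-\delta$.

For $\chi\in\widehat C$, define a homomorphism from $\Lambda$ to the diagonal torus of $\mathrm{SL}_6\times\mathrm{SL}_3\times\mathrm{SL}_2$ by prescribing its weights:
$$e_i\mapsto\zeta^i\chi,\qquad e'_i\mapsto\zeta^i\varepsilon,\qquad e''_i\mapsto\zeta^i\delta .$$
These sequences have the right periods, and each has sum zero over a period. Let $\varphi_\chi:\Lambda\to T$ be the resulting homomorphism. It satisfies
$$\varphi(\zeta\lambda)=g\,\varphi(\lambda)\,g^{-1}. \tag{3.4}$$
So it extends to $\rho_\chi:\Gamma\to G$, with the rotation $\zeta$ sent to $g$, and defines a flat bundle $\mathcal F_\chi$ on $\mathcal X$. These bundles form an algebraic family over $\widehat C$, induced from the Poincaré bundle.

**Definition 3.1.** We denote by $\mathfrak B$ the stack of $G$-bundles on $\mathcal X$ with the same local types as the $\mathcal F_\chi$.

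We say that a root $\alpha$ *vanishes at* $\chi$ if $\alpha\circ\varphi_\chi=0$ in $\widehat C$.

**Lemma 3.2.** *No root vanishes at a point of $Y=\widehat C\setminus\Sigma$. The roots vanishing at $0$ are exactly those of $\mathrm{SL}_6$.*

*Proof.* We use that $1-\zeta$ and $1+\zeta^2$ are units of $\Lambda$ and that $1+\zeta+\zeta^2=2\zeta$. Up to a unit, the values of $\alpha\circ\varphi_\chi$ are as follows, where $\varepsilon'\in\Lambda\varepsilon$ and $\delta'\in\Lambda\delta$ are nonzero.

| $\alpha$ | $\alpha\circ\varphi_\chi$ |
|---|---|
| $e_i-e_j$ | $a\chi$, with $a\in\{1,\,1+\zeta,\,2\}$ |
| roots of $\mathrm{SL}_3$ or $\mathrm{SL}_2$ | $\varepsilon'$ or $\delta'$ |
| $e_i+e'_k+e''_l$ | $\chi+\varepsilon'+\delta'$ |
| $e_i+e_j-e'_k$ | $a\chi+\varepsilon'$, with $a\in\{0,\,1,\,1+\zeta\}$ |
| $e_i+e_j+e_k+e''_l$ | $a\chi+\delta'$, with $a\in\{0,1,2\}$ |

Both claims can be read from the table. ∎

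A nontrivial line bundle of degree zero on $C$ has no cohomology. So, if $\mathfrak z_\chi\subset\mathfrak g$ is the centralizer of $\varphi_\chi(\Lambda)$, then
$$H^i(\mathcal X,\mathrm{ad}\,\mathcal F_\chi)=\big(H^i(C,\mathcal O)\otimes\mathfrak z_\chi\big)^{\mu_6}. \tag{3.5}$$
Here $H^1(C,\mathcal O)$ is spanned by the cocycle $\lambda\mapsto\bar\lambda$. Thus $H^0$ is the fixed space of $g$ in $\mathfrak z_\chi$, and $H^1$ is its $\bar\zeta$-eigenspace.

**Proposition 3.2.** *The map $Y\to\mathfrak B$ is étale. The groups $L_2,L_3,L_6$ are semisimple, and $\mathrm{Pic}\,\mathfrak B=\mathbb Z$.*

*Proof.* For $\chi\in Y$ we have $\mathfrak z_\chi=\mathrm{Lie}\,T$. By (3.3) and (3.5), $H^0=0$ and $H^1$ is spanned by
$$v_0=\mathrm{diag}(\bar\zeta^{\,i})\in\mathfrak{sl}_6 .$$
This is the Kodaira–Spencer class of our family. So the map is étale and $\dim\mathfrak B=1$.

We have $g_6=g$, so $\dim L_6=46$ by Lemma 3.1, and (3.1) gives $\dim L_2+\dim L_3=200$. The centralizer of an element of order dividing $2$ has dimension at least $120$, with equality only for type $D_8$. For order dividing $3$ the dimension is at least $80$, with equality only for type $A_8$. Hence $L_2$ and $L_3$ have these types, and Proposition 3.1 gives the Picard group. ∎

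## 4. Genus one curves as $E_8$-bundles

The unitary homomorphisms $\varphi:\Lambda\to T$ satisfying (3.4) form a closed complex subgroup of $\widehat C\otimes X_*(T)$. By (3.3) it has dimension one. The map $\chi\mapsto\varphi_\chi$ is injective, as one sees on the root $e_0-e_1$. So it identifies $\widehat C$ with one connected component of this subgroup.

**Definition 4.1.** Let $N$ be the group of elements of $G$ that normalize $T$, commute with $g$, and preserve this component under conjugation.

**Proposition 4.1.** *The homomorphism of Lemma 3.1 restricts to an isomorphism $N\cong\mathrm{ASL}_2(\mathbb Z/6)$. The group $N$ acts on $\widehat C$ through an isomorphism $\mathrm{SL}_2(\mathbb Z/6)/\{\pm1\}\cong\Sigma\rtimes\mu_6$.*

*Proof.* We first determine the image of $N$ in $\mathrm{Aut}(\widehat C)=\widehat C\rtimes\mu_6$. Consider the two sextuples of roots
$$e_i-e_{i+1},\qquad\qquad \beta_i=e_i+e'_i+e''_i\qquad(i\in\mathbb Z/6).$$
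The first vanishes at $0$, the second at $\chi_1$. We have
$$(\beta_0,\beta_1)=-\tfrac16-\tfrac13-\tfrac12=-1,\quad(\beta_0,\beta_2)=-\tfrac16-\tfrac13+\tfrac12=0,\quad(\beta_0,\beta_3)=-\tfrac16+\tfrac23-\tfrac12=0 .$$
So each sextuple is the extended Dynkin diagram of a subsystem of type $A_5$, which $w$ rotates by one step.

In either case, let $w'$ be the Coxeter element of the subsystem that induces this rotation. It agrees with $w$ on the span of the subsystem and is the identity on the orthogonal complement. Hence it commutes with $w$. Since $1-w$ is surjective on $T$, it has a lift commuting with $g$.

Being a product of reflections in roots that vanish at the given point, $w'$ fixes $\varphi_0$, respectively $\varphi_{\chi_1}$. So the lift belongs to $N$. The span of the subsystem contains the eigenvectors of $w$ with eigenvalues $\zeta^{\pm1}$. Therefore $w'$ acts on $\widehat C$ as a rotation of order six about $0$, respectively about $\chi_1$.

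These two rotations generate $\Sigma\rtimes\mu_6$. The set of points at which some root vanishes is $N$-invariant, contains $0$, and lies in $\Sigma$. So it equals $\Sigma$, and the image of $N$ is exactly $\Sigma\rtimes\mu_6$. This group has order $72$ and trivial centre.

Next, on every $\varphi_\chi$ the roots $e_0+e_3-e'_0$ and $e_0+e_2+e_4+e''_0$ take the values $\varepsilon$ and $\delta$. Conjugation by $g^k$ multiplies these values by $\zeta^k$, so $N\cap\langle g\rangle=1$. By Lemma 3.1, $N$ embeds in $\mathrm{ASL}_2(\mathbb Z/6)$. It contains the translations $T^w$, which act trivially on $\widehat C$.

Thus $N/T^w$ is a subgroup of $\mathrm{SL}_2(\mathbb Z/6)$, a group of order $144$, and it surjects onto $\Sigma\rtimes\mu_6$. If it had order $72$, it would have trivial centre. But it would also contain all squares, among them $-1$. So $N/T^w=\mathrm{SL}_2(\mathbb Z/6)$. The kernel of its action is a normal subgroup of order two, hence is $\{\pm1\}$. ∎

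**Proposition 4.2.** *The map $[Y/N]\to\mathfrak B$ is an open immersion, and $[Y/N]\cong\mathcal G$.*

*Proof.* An isomorphism $\mathcal F_\chi\to\mathcal F_{\chi'}$ is a holomorphic map $\gamma:\mathbb C\to G$ with $\gamma(a\xi)=\rho_{\chi'}(a)\gamma(\xi)\rho_\chi(a)^{-1}$ for $a\in\Gamma$. Such a map is bounded, hence constant.

Suppose $\chi,\chi'\in Y$. Then $T$ is the identity component of the centralizers of both $\varphi_\chi(\Lambda)$ and $\varphi_{\chi'}(\Lambda)$, so $\gamma$ normalizes $T$. It also commutes with $g$ and sends $\varphi_\chi$ to $\varphi_{\chi'}$, so $\gamma\in N$. Since $Y\to\mathfrak B$ is étale, we get $Y\times_{\mathfrak B}Y=N\times Y$. This proves the first claim.

Multiplication by $2(1+\zeta)$ identifies $\widehat C/\Sigma$ with $\widehat C$. So, by Proposition 4.1, $Y\to Y/N\cong\mathbb A^1$ is a Galois cover with group $\mathrm{PSL}_2(\mathbb Z/6)=S_3\times A_4$. It is branched at two points, with indices $2$ and $3$. The same is true of $Y(6)\to\mathbb A^1$.

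Such a cover is determined by a pair of generators of orders $2$ and $3$. In $S_3$ there are six such pairs, all conjugate. In $A_4$ there are twenty-four, all conjugate under $S_4=\mathrm{PGL}_2(\mathbb Z/3)$. Therefore, after conjugating the isomorphism $N\cong\mathrm{ASL}_2(\mathbb Z/6)$ by an element of $\mathrm{GL}_2(\mathbb Z/6)$, we have an equivariant isomorphism $Y\cong Y(6)$. Now apply (2.1). ∎

In particular $j$ is a function on $Y$, with poles of order six at the points of $\Sigma$.

**Remark 4.1.** The isomorphism $[Y/N]\cong\mathcal G$ can be modified. The homomorphism
$$\mathrm{SL}_2(\mathbb Z)\to\mathrm{PSL}_2(\mathbb Z/4)\cong S_4\cong\mathrm{ASL}_2(\mathbb Z/2)$$
may be chosen to lift reduction modulo $2$. It then defines a torsor $Q_E$ under the $2$-torsion of the universal elliptic curve. Its monodromy around an $I_1$ fibre is a $4$-cycle, so it has no fixed point. Adding this torsor gives an automorphism $(E,P)\mapsto(E,P+Q_E)$ of $\mathcal G$.

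## 5. Nodal fibres

### 5.1. A chart at the cusp

By Lemma 3.2, $\mathfrak z_0=\mathrm{Lie}\,T+\mathfrak{sl}_6$. By (3.3) and (3.5), $H^1(\mathcal X,\mathrm{ad}\,\mathcal F_0)$ is the $\bar\zeta$-eigenspace $V$ of $\mathrm{Ad}\,c$ in $\mathfrak{sl}_6$.

In a suitable eigenbasis for $c$, the space $V$ consists of the cyclic matrices
$$v=\sum_{i\in\mathbb Z/6}p_iE_{i,i+1},$$
and $v_0$ has coordinates $(1,\dots,1)$. We have $v^6=s(v)\cdot\mathrm{Id}$, where $s=p_0\cdots p_5$.

Let $Z$ be the centralizer of $\rho_0(\Gamma)$ in $G$. It normalizes $\mathrm{SL}_6$. Its identity component is the torus $D\subset\mathrm{SL}_6$ that is diagonal in the chosen eigenbasis. Hence $Z$ permutes the six coordinate axes of $V$.

For $v\in V$, the formulas
$$\lambda\mapsto\varphi_0(\lambda)\exp(\bar\lambda v),\qquad\zeta\mapsto g$$
define a representation of $\Gamma$. We obtain a holomorphic family of bundles $\mathcal F^v$ on $\mathcal X$.

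The gauge transformation $\exp(-\xi\,\bar u\,\bar v_0)$ identifies $\mathcal F^{uv_0}$ with $\mathcal F_\chi$, where $\chi(\lambda)=\exp(u\bar\lambda-\bar u\lambda)$ and $\bar v_0=\mathrm{diag}(\zeta^i)\in\mathrm{Lie}\,T$. Here $u$ is a local coordinate on $\widehat C$ at $0$.

**Lemma 5.1.** *For small $\eta>0$, the map from $V_\eta=\{|s|<\eta\}$ to $\mathfrak B$ is smooth. For $v,v'\in V_\eta$, the isomorphisms $\mathcal F^v\to\mathcal F^{v'}$ are the elements of $Z$ sending $v$ to $v'$.*

*Proof.* The Kodaira–Spencer map at $0$ is an isomorphism, so the map is smooth near $0$. Every point of $V_\eta$ is $D$-conjugate to a point near $0$. This proves the first claim.

Let $\gamma:\mathbb C\to G\subset\mathrm{End}\,\mathfrak g$ be an isomorphism, and put $\tilde\gamma=\exp(-\bar\xi v')\,\gamma\,\exp(\bar\xi v)$. Then
$$\tilde\gamma(\xi+\lambda)=\varphi_0(\lambda)\tilde\gamma(\xi)\varphi_0(\lambda)^{-1},\qquad \partial\tilde\gamma/\partial\bar\xi=\tilde\gamma\circ\mathrm{ad}\,v-\mathrm{ad}\,v'\circ\tilde\gamma .$$

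By the first equation, $\tilde\gamma$ has a Fourier expansion in the functions $\exp(\nu\bar\xi-\bar\nu\xi)$, where $\nu$ runs over a fixed discrete subset of $\mathbb C$. By the second, each $\nu$ that occurs is an eigenvalue of $X\mapsto X\circ\mathrm{ad}\,v-\mathrm{ad}\,v'\circ X$. These eigenvalues are $O(\eta^{1/6})$, so only $\nu=0$ occurs.

Thus $\tilde\gamma$ is constant, commutes with $\varphi_0(\Lambda)$, and sends $v$ to $v'$. It follows that $\gamma=\tilde\gamma$, and $\gamma$ commutes with $g$ by equivariance. ∎

### 5.2. The parametrization theorem

Let $b\in\mathfrak B$ be the bundle attached to $(0,1,1,1,1,1)\in V$.

**Theorem 1.** *There is an open immersion $\mathcal G\subset\mathfrak B$ with the following properties.*

1. *The union $\mathfrak B^\circ=\mathcal G\cup\{b\}$ is an open Deligne–Mumford substack, and its complement has codimension at least two. The $j$-invariant extends to a map $\mathfrak B^\circ\to\mathbb P^1$ which sends $b$ to $\infty$ and is étale at $b$.*
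2. *Let $f$ be a map from a small disc to $\mathfrak B^\circ$ that meets $b$ transversally at the origin. Let $(E,P)$ be the resulting family over the punctured disc. Then $E$ has reduction $I_1$ and $P$ is trivial.*
3. *Any isomorphism over the punctured disc between two maps as in (2) extends over the origin.*

*Proof.* (1) If $0<|s(v)|<\eta$, then $v$ is $D$-conjugate to $uv_0$ with $u^6=s(v)$. So $\mathcal F^v$ lies in $\mathcal G$, and its $j$-invariant is a function of $s$ with a simple pole at $s=0$. In particular $b\notin\mathcal G$.

The vectors with $p_0=0$ and $p_1\cdots p_5\ne0$ form a single $D$-orbit, with finite stabilizers. By Lemma 5.1, $\mathfrak B^\circ$ is open and has finite automorphism groups, and $b$ is a smooth divisor in it with local equation $1/j$.

Every invertible function on $\mathcal G$ is constant. Hence the prime divisors in $\mathfrak B\setminus\mathcal G$ are linearly independent in $\mathrm{Pic}\,\mathfrak B=\mathbb Z$. So the closure of $b$ is the only one.

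(2) Lift $f$ to $V_\eta$. After acting by a holomorphic $D$-valued function and changing the coordinate $t$ on the disc, the lift is $(t,1,1,1,1,1)$.

Write $t=u^6$. The lift is carried to $uv_0$ by an element of $D$ that multiplies the coordinates by $(u^{-5},u,u,u,u,u)$. When $t$ goes once around the origin, $u$ is multiplied by $\zeta$. Hence the monodromy $m\in N$ of the cover $Y\to[Y/N]$ is, up to inversion, an element of $D$ acting on $V$ by $\zeta$. That is,
$$m\in c^{-1}\langle z\rangle .$$

Since $j\circ f$ has a simple pole, the monodromy of $E$ is $\pm J$, where $J$ is conjugate to $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. The element $m$ commutes with the translation $z$, which has order six. As $-J$ fixes no nonzero vector modulo $3$, the sign is $+$. So $E$ has reduction $I_1$.

Let $\iota\in N$ have linear part $-1$. It acts trivially on $\widehat C$, so it belongs to $Z$ and normalizes $\mathrm{SL}_6$. It commutes with $g$, which acts on $\mathrm{SL}_6$ as conjugation by $c$. Therefore $\iota c\iota^{-1}\in c\langle z\rangle$, and so
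$$\iota m\iota^{-1}\in m\langle z\rangle. \tag{5.1}$$

Now reduce modulo $3$, and take the fixed point of $\iota$ as the origin of the affine plane. Write $m(x)=Jx+a$. By (5.1), $2a$ is a multiple of $z$, which spans $\ker(J-1)=\mathrm{im}(J-1)$. Hence $m$ has a fixed point, and the $3$-part of $P$ is trivial.

The $2$-part of $P$ is a class in $(\mathbb Z/2)^2/\mathrm{im}(J-1)\cong\mathbb Z/2$. It is the same for all $f$, since all $f$ have the same normal form. If it is nonzero, we compose the isomorphism $[Y/N]\cong\mathcal G$ with the automorphism of Remark 4.1. This makes the class zero, and changes neither $E$ nor the $3$-part. We fix this choice of the immersion.

(3) Lift the two maps to arcs $v(t),v'(t)$ in $V_\eta$. In each arc one coordinate has a simple zero and the others are units. By Lemma 5.1, an isomorphism over the punctured disc is a holomorphic map $\gamma$ to $Z$ with $\gamma v=v'$. After replacing $v$ by its image under a constant element of $Z$, we may assume that $\gamma$ takes values in $D$.

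Let $i,i'$ be the indices of the vanishing coordinates of $v,v'$. The ratios of consecutive diagonal entries of $\gamma$ are meromorphic, and the product of the entries is $1$. So the entries are meromorphic, and their orders $\nu_k$ at the origin satisfy
$$\sum_k\nu_k=0,\qquad \nu_k-\nu_{k+1}=\delta_{k,i'}-\delta_{k,i}.$$
If $i\neq i'$, the six integers $\nu_k$ take exactly two values, and these are consecutive. Their sum cannot then be zero. So $i=i'$ and all $\nu_k$ vanish, which means that $\gamma$ extends. ∎

**Definition 5.1.** A map $f:\mathbb P^1\to\mathfrak B$ is *transversal* if it lands in $\mathfrak B^\circ$ and $j\circ f$ is nonconstant with only simple poles.

By Theorem 1(2), a transversal map gives an elliptic surface of height $d=\frac1{12}\deg(j\circ f)$, together with a $6$-Selmer class. So it gives a $\mathbb G_m$-orbit in $\mathrm{Sel}_{6,d}$. By Theorem 1(3), this orbit determines $f$ up to isomorphism.

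## 6. Proof of the Main Theorem

A map $f:\mathbb P^1\to\mathfrak B$ is a $G$-bundle $\mathcal E$ on $\mathbb P^1\times\mathcal X$. We now study $\mathcal E$ through its restrictions to the *lines* $\mathbb P^1\times\{x\}$. The coordinate on these lines is $t$, and $\mathcal O(1)$ always refers to the first factor.

### 6.1. Bundles with simple jumps

Let $\alpha$ be a root of a maximal torus $T'\subset G$. Let $\mathcal V_\alpha$ be the $G$-bundle on $\mathbb P^1\times\mathbb A^1_\sigma$ whose transition function, from the chart $t\ne\infty$ to the chart $t\ne0$, is the element
$$\begin{pmatrix}t&\sigma\\0&t^{-1}\end{pmatrix}$$
of the subgroup $\mathrm{SL}_2$ attached to $\alpha$. It is induced from the universal extension $\mathcal V$ of $\mathcal O(1)$ by $\mathcal O(-1)$, so it is trivial for $\sigma\ne0$. The torus $T'$ acts on the family, multiplying $\sigma$ by $\alpha$.

From the decomposition of $\mathfrak g$ under $\mathrm{SL}_2\times E_7$ we get
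$$\mathrm{ad}\,\mathcal V_\alpha=\mathrm{Sym}^2\mathcal V\oplus\mathcal V^{\oplus56}\oplus\mathcal O^{\oplus133}. \tag{6.1}$$
So $h^1(\mathrm{ad})=1$ at $\sigma=0$, and the family is versal there.

For $n=2,3,6$, choose $T'$ containing $g_n$. For each $0<k<n$, choose a root with $\alpha(g_n)=e^{2\pi ik/n}$. Such roots exist: for $n=2,3$ because $g_n\ne1$, and for $n=6$ by Lemma 3.1 and (3.2). The pullback of $\mathcal V_\alpha$ by $\sigma=\xi^k$ is then $\mu_n$-equivariant, with local type $g_n$.

We call this pullback the *model of order $k$* at $x_n$. The model of order $0$ is the bundle of local type $g_n$ that is constant in $t$. At an ordinary point with local coordinate $\xi$, the model is the pullback of a fixed $\mathcal V_\alpha$ by $\sigma=\xi$.

**Definition 6.1.** Let $\tau=(k_2,k_3,k_6,r)$, with $0\le k_n<n$ and $r\ge0$. A bundle on $\mathbb P^1\times\mathcal X$ has *type $\tau$* if:

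- over the formal neighbourhood of each $x_n$, it is isomorphic to the model of order $k_n$;
- over the formal neighbourhoods of $r$ ordinary points, it is isomorphic to the model;
- it is trivial on all remaining lines.

We denote the stack of these bundles by $\mathcal N_\tau$, and put
$$d(\tau)=3k_2+2k_3+k_6+6r .$$

**Lemma 6.1.** *The stack $\mathcal N_\tau$ is open in the stack of maps $\mathbb P^1\to\mathfrak B$.*

*Proof.* Triviality on a line is an open condition. Near a line on which the bundle is not trivial, a small deformation is pulled back from $\mathcal V_\alpha$ by a function $\sigma(\xi)$, by versality. At an ordinary point, $\sigma$ still has one simple zero.

At $x_n$ the function can be chosen equivariant, since $\mu_n$ is finite. Because $0<k_n<n$, equivariance forces $\sigma=\xi^{k_n}h(\xi^n)$, and $h$ remains a unit.

In both cases the unit is removed by the action of $T'$. ∎

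### 6.2. A rational family

Fix a point $\mathcal F\in\mathcal G$. A *framing* of $\mathcal E$ is an isomorphism $\mathcal E|_{\{\infty\}\times\mathcal X}\cong\mathcal F$.

**Proposition 6.1.** *There is a family of framed bundles of type $\tau$, parametrized by an irreducible rational variety $R_\tau$, in which every framed bundle of type $\tau$ occurs.*

*Proof.* Over any open part of $\mathcal X$ where a bundle is trivial on the lines, it is canonically the pullback of its restriction to $t=\infty$. This applies also to each model over the punctured formal disc.

Let $S$ consist of $x_2,x_3,x_6$ and $r$ ordinary points. For each $x\in S$, choose an isomorphism $a_x$, over the formal disc at $x$, between $\mathcal F$ and the restriction of the model to $t=\infty$. Then $a_x$ identifies the model with the pullback of $\mathcal F$ over the punctured disc. Gluing [BL], we obtain a framed bundle of type $\tau$. By the first paragraph, every framed bundle of type $\tau$ arises in this way.

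The bundle $\mathcal F$ is trivial on the affine curve $\mathcal X\setminus\{x_2,x_3,x_6\}$, by [Ha]. Fix a trivialization there, and a standard form near each $x_n$. Then $a_x$ becomes an element of $G(\mathbb C[[\xi]])$. At $x_n$ it is subject to the condition
$$a(e^{2\pi i/n}\xi)=g_n\,a(\xi)\,g_n^{-1}.$$

The canonical trivialization of a model over the punctured disc, and its inverse, have poles of finite order in $\xi$. So there is an integer $M$ such that every $a\equiv1\pmod{\xi^M}$ extends to an automorphism of the model. The framed bundle therefore depends only on the $a_x$ modulo $\xi^M$, and we may take
$$a_x=l\cdot\exp(\xi X_1+\dots+\xi^{M-1}X_{M-1}).$$
At an ordinary point, $l\in G$ and $X_i\in\mathfrak g$. At $x_n$, we have $l\in L_n$, and each $X_i$ lies in a prescribed eigenspace of $g_n$.

Let $R_\tau$ be the variety of all these data, including the ordered $r$-tuple of distinct ordinary points. It is a product of an open subset of $\mathbb A^r$, vector spaces, and connected linear algebraic groups. Hence it is irreducible and rational. The gluing can be performed over $R_\tau$, and gives the required family. ∎

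### 6.3. The general bundle of a given type

**Proposition 6.2.** *Suppose $d=d(\tau)>0$. The transversal maps form a dense open substack $\mathcal N_\tau^+\subset\mathcal N_\tau$. It is a smooth Deligne–Mumford stack of dimension $10d+1$, and its points give elliptic surfaces of height $d$.*

*Proof.* Write $\mathrm{ad}$ for the adjoint bundle of $\mathcal E\in\mathcal N_\tau$. On a general line, $\mathrm{ad}(-1)$ has no cohomology. So $\mathrm{pr}_{2*}\mathrm{ad}(-1)=0$, and
$$\mathcal Q=R^1\mathrm{pr}_{2*}\mathrm{ad}(-1)$$
is a torsion sheaf on $\mathcal X$. It follows that $H^2(\mathrm{ad}(-1))=0$, and likewise $H^2(\mathrm{ad})=0$.

By Lemma 6.1, these vanishings show that $\mathcal N_\tau$ is smooth and that the evaluation map $\mathbb P^1\times\mathcal N_\tau\to\mathfrak B$ is smooth. By Theorem 1(1), the preimage of $\mathfrak B\setminus\mathfrak B^\circ$ has codimension at least two, so a general $f$ lands in $\mathfrak B^\circ$. The preimage of $b$ is a smooth divisor, so a general $f$ meets $b$ transversally, by generic smoothness.

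Let $f$ be such a map, and let $\mathcal T$ be the tangent line bundle of $\mathfrak B^\circ$. Then $\mathrm{pr}_{1*}\mathrm{ad}=0$ and $R^1\mathrm{pr}_{1*}\mathrm{ad}=f^*\mathcal T$. Computing the Euler characteristic of $\mathrm{ad}(-1)$ with each of the two projections gives
$$\deg f^*\mathcal T=h^0(\mathcal X,\mathcal Q). \tag{6.2}$$

We first compute the length of the corresponding sheaf for the family $\mathcal V_\alpha$. The first direct image of $\mathcal V(-1)$ is the cokernel of
$$\sigma:H^0(\mathcal O)\to H^1(\mathcal O(-2)),$$
and has length $1$. That of $\mathrm{Sym}^2\mathcal V(-1)$ is the cokernel of a $2\times2$ matrix
$$H^0(\mathcal O(1))\to H^1(\mathcal O(-3)).$$
This matrix is homogeneous of degree two in $\sigma$, by $T'$-equivariance, and is invertible for $\sigma\ne0$. So its cokernel has length $4$. By (6.1), the total length is $4+56=60$.

Each ordinary jump therefore contributes $60$ to (6.2). At $x_n$, the stalk of $\mathcal Q$ is a representation of $\mu_n$ of dimension $60k_n$. We claim that it is a multiple of the regular representation.

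The eigenbundles of $\mu_n$ in $\mathrm{ad}|_{\mathbb P^1\times\{x_n\}}$ are associated with an $L_n$-bundle. They have degree zero, because $L_n$ is semisimple. Hence the equivariant Euler characteristic of $\mathrm{ad}(-1)$ on this line is zero. By base change, this says that $(1-\theta)[\mathcal Q_{x_n}]=0$ in the representation ring of $\mu_n$, where $\theta$ is the faithful character given by $\xi$. The claim follows.

So $x_n$ contributes $60k_n/n$, and
$$\deg f^*\mathcal T=60\Big(\frac{k_2}2+\frac{k_3}3+\frac{k_6}6+r\Big)=10d .$$
The tangent space of $\mathcal N_\tau$ at $f$ is $H^0(f^*\mathcal T)$, which has dimension $10d+1$. Since $H^0(\mathrm{ad})=0$, the automorphism group of $f$ is finite.

Finally, $j:\mathfrak B^\circ\to\mathbb P^1$ has ramification indices $3$ and $2$ over $0$ and $1728$, and is étale elsewhere. Hence
$$\deg f^*\mathcal T=\big(2-\tfrac23-\tfrac12\big)\deg(j\circ f).$$
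So $\deg(j\circ f)=12d>0$. Thus $f$ is transversal, of height $d$. ∎

### 6.4. Proof of the Main Theorem

**Theorem 2.** *Let $d=d(\tau)\ge2$. The Selmer classes given by $\mathcal N_\tau^+$ are dense in an irreducible component $S_\tau$ of $\mathrm{Sel}_{6,d}$. This component is unirational and primitive. Distinct types give distinct components.*

*Proof.* *Unirationality.* Let $R_\tau^+\subset R_\tau$ be the open set of transversal maps. If $f\in\mathcal N_\tau^+$, then $j\circ f$ is surjective, so $f(t)\cong\mathcal F$ for some $t$. After an automorphism of $\mathbb P^1$, the map $f$ therefore admits a framing. By Proposition 6.1, the set $R_\tau^+$ is nonempty and
$$R'=\mathrm{PGL}_2\times R_\tau^+\longrightarrow\mathcal N_\tau^+$$
is surjective.

Let $K$ be the function field of $R'$. By Theorem 1, the generic point of $R'$ gives an elliptic curve over $K(t)$ with a Selmer class. Choosing a minimal Weierstrass equation, and letting $\mathbb G_m$ act, we obtain a rational map
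$$\mathbb G_m\times R'\dashrightarrow\mathrm{Sel}_{6,d}.$$

The $\mathbb G_m$-orbit of a point in the image determines the corresponding point of $\mathcal N_\tau^+$. By Proposition 6.2, the image therefore has dimension at least $10d+2$. This is the dimension of $\mathrm{Sel}_{6,d}$. So the rational variety $\mathbb G_m\times R'$ dominates a component $S_\tau$.

*Distinctness.* If $S_\tau=S_{\tau'}$, a general point of this component comes from both $\mathcal N_\tau^+$ and $\mathcal N_{\tau'}^+$. The two bundles are then isomorphic, by Theorem 1(3). The type of a bundle can be read from the lengths of the stalks of $\mathcal Q$, so $\tau=\tau'$.

*Primitivity.* Write $\mathcal F=(E_\infty,P_\infty)$. For $p=2,3$, let $P_p$ be the $p$-part of $P_\infty$, a set with $p^2$ elements. Each point of $R_\tau^+$ gives an action of $\pi_1(U,\infty)$ on $P_p$. The $p$-part of its Selmer class is zero exactly when this action has a fixed point.

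The $12d$ singular fibres stay distinct and away from $\infty$ as we move in $R_\tau^+$. So the fixed set is locally constant on $R_\tau^+$. It is constant, because $R_\tau^+$ is connected.

Composing a framing with a translation in $E_\infty[6]\subset\mathrm{Aut}\,\mathcal F$ gives another framed bundle, which again occurs in $R_\tau^+$. Hence the fixed set is invariant under translations, so it is either empty or all of $P_p$. It is not all of $P_p$, since the monodromy around an $I_1$ fibre is nontrivial on the $p$-torsion. Both parts of the Selmer class are therefore nonzero. ∎

*Proof of the Main Theorem.* The sums $3k_2+2k_3$ take the values $0,2,3,4,5,7$. So every nonnegative integer other than $1$ has a unique expression $3k_2+2k_3+6r$. If $d\ge7$, there is thus a type $\tau$ with $d(\tau)=d$ for each of the six values of $k_6$.

By Theorem 2 these types give six distinct unirational primitive components. By Proposition 2.1 there are no other primitive components.

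Every element of a free $\mathbb Z/6$-module of positive rank is a multiple of an element of order six. So each remaining component is the image of a primitive one under multiplication by $2$, $3$ or $6$, and is unirational too. ∎

## 7. Examples and Applications

Theorem 1 is an isomorphism of stacks, so it also applies to curves over non-closed fields.

**Corollary 1.** *Let $K$ be a field containing $\mathbb C$. The groupoid of smooth genus one curves over $K$ with a $K$-point of $\mathrm{Pic}^6$ is equivalent to the groupoid of $E_8$-bundles on $\mathcal X_K$ that become isomorphic over $\bar K$ to a member of the family parametrized by $Y$.*

### 7.1. A geometrical interpretation

Let $X\to\mathbb P^1$ be a relatively minimal genus one fibration with $\chi(\mathcal O_X)=d$, all of whose singular fibres are reduced of type $I_1$. A divisor class of degree six on its generic fibre determines an $E[6]$-torsor, where $E$ is the Jacobian. This torsor is a Selmer class, because $X$ has local sections and the groups of local sections of $E$ are divisible.

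Conversely, every Selmer class arises in this way, since the Brauer group of $\mathbb C(t)$ is zero. The Main Theorem can thus be restated as follows.

**Corollary 2.** *For $d\ge7$, such fibrations, together with a divisor class of degree six on the generic fibre, form twelve irreducible families, and each family is unirational.*

### 7.2. Example computation: $d=7$

The six primitive components of $\mathrm{Sel}_{6,7}$ have dimension $72$. Their types $(k_2,k_3,k_6,r)$ are
$$(1,2,0,0),\quad(0,0,1,1),\quad(1,1,2,0),\quad(0,2,3,0),\quad(1,0,4,0),\quad(0,1,5,0).$$
Only the second has a jumping line over an ordinary point of $\mathcal X$. Passing from height $d$ to height $d+6$ adds one ordinary jumping line, and with it $60$ moduli.

### 7.3. Example computation: small heights

A type of height $d$ with a given $k_6$ exists exactly when $d-k_6$ is nonnegative and different from $1$. For small heights Theorem 2 therefore gives the following.

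| $d$ | values of $k_6$ | primitive components proved unirational |
|---|---|---|
| $2$ | $0,2$ | $2$ |
| $3$ | $0,1,3$ | $3$ |
| $4$ | $0,1,2,4$ | $4$ |
| $5$ | $0,1,2,3,5$ | $5$ |
| $6$ | $0,1,2,3,4$ | $5$ |

For $d=2$ these are two families of K3 surfaces, each with $18$ moduli. We do not know whether the eleven primitive components missing from the table are all unirational.

## References

[BSe] V. Balaji, C. S. Seshadri, *Moduli of parahoric $\mathcal G$-torsors on a compact Riemann surface*, J. Algebraic Geom. 24 (2015).

[BL] A. Beauville, Y. Laszlo, *Un lemme de descente*, C. R. Acad. Sci. Paris 320 (1995).

[BH] M. Bhargava, W. Ho, *Coregular spaces and genus one curves*, Camb. J. Math. 4 (2016).

[BSh] M. Bhargava, A. Shankar, papers on the average size of the $n$-Selmer group: Ann. of Math. 181 (2015) for $n=2,3$; arXiv:1312.7333 and arXiv:1312.7859 for $n=4,5$.

[BFM] A. Borel, R. Friedman, J. Morgan, *Almost commuting elements in compact Lie groups*, Mem. Amer. Math. Soc. 157 (2002).

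[BFG] A. Braverman, M. Finkelberg, D. Gaitsgory, *Uhlenbeck spaces via affine Lie algebras*, in: The Unity of Mathematics, Birkhäuser, 2006.

[dJ] A. J. de Jong, *Counting elliptic surfaces over finite fields*, Mosc. Math. J. 2 (2002).

[dJF] A. J. de Jong, R. Friedman, *On the geometry of principal homogeneous spaces*, Amer. J. Math. 133 (2011).

[Fi] T. Fisher, *Minimal models for 6-coverings of elliptic curves*, LMS J. Comput. Math. 17 (2014).

[FMW] R. Friedman, J. Morgan, E. Witten, *Principal $G$-bundles over elliptic curves*, Math. Res. Lett. 5 (1998).

[Gr] B. H. Gross, *On Bhargava's representations and Vinberg's invariant theory*, in: Frontiers of Mathematical Sciences, International Press, 2011.

[Ha] G. Harder, *Halbeinfache Gruppenschemata über Dedekindringen*, Invent. Math. 4 (1967).

[He] J. Heinloth, *Uniformization of $\mathcal G$-bundles*, Math. Ann. 347 (2010); arXiv:0711.4450.

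[HLN] Q. P. Hồ, V. B. Lê Hùng, B. C. Ngô, *Average size of 2-Selmer groups of elliptic curves over function fields*, Math. Res. Lett. 21 (2014).

[Hu] J. Hurtubise, *Instantons and jumping lines*, Comm. Math. Phys. 105 (1986).

[KS] V. Kac, A. Smilga, *Vacuum structure in supersymmetric Yang–Mills theories with any gauge group*, arXiv:hep-th/9902029.

[La] A. Landesman, *The geometric average size of Selmer groups over function fields*, Algebra Number Theory 15 (2021); arXiv:1811.00966.

[PR] G. Pappas, M. Rapoport, *On tamely ramified $\mathcal G$-bundles on curves*, arXiv:2209.13457.

[Vi] È. B. Vinberg, *The Weyl group of a graded Lie algebra*, Math. USSR-Izv. 10 (1976).
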